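# AdaPT without independence: sharp error bounds for interactive multiple testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AdaPT procedure of Lei and Fithian (2018) lets an analyst steer a multiple testing procedure while looking at partially masked $p$-values. It controls the false discovery rate (FDR) when the null $p$-values are independent and mirror-conservative. We remove the independence assumption: it suffices that each null $p$-value be mirror-conservative given the other $p$-values. This condition is also necessary, if the guarantee is to survive the addition of independent hypotheses. Under the same condition we bound the whole distribution of the false discovery proportion (FDP). It is smaller, in increasing convex order, than $\alpha$ times a geometric variable of mean one, and we determine its worst-case tail probabilities exactly. The main tool is a stochastic comparison for adaptively revealed bits, proved using exterior algebra. We also bound the FDR under arbitrary dependence. For $n$ Gaussian statistics with multiple correlations at most $c/\log n$, the worst-case FDR converges to $\min\{1,\alpha e^{2c}\}$ for one-sided tests and to $\min\{1,\alpha\cosh c\}$ for two-sided tests.

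## 1. Introduction

### 1.1 Interactive testing and dependence

Masking allows a scientist to explore the same data that she will use for inference. Each $p$-value $p_i$ is split into a visible part $m_i=\min\{p_i,1-p_i\}$ and a hidden bit $b_i=\mathbf 1\{p_i\ge 1/2\}$. In the AdaPT procedure (Lei and Fithian, 2018), the analyst uncovers the bits in an order of her choosing. At step $t$ she is told the numbers $R_t$ and $A_t$ of zeros and ones that are still hidden. Once

$$\widehat{\mathrm{FDP}}_t=\frac{1+A_t}{R_t\vee 1}\le\alpha,$$

she rejects the $R_t$ hypotheses whose hidden bit is zero. Theorem 1 of that paper shows that $\mathrm{FDR}\le\alpha$ for every analyst. It assumes that the null $p$-values are mirror-conservative, mutually independent, and independent of the non-nulls.

Lei and Fithian (2018, Section 6.2) raise the question of relaxing independence. The difficulty is that, under dependence, both the uncovered bits and the running counts help the analyst guess which hidden null bits are zeros. The exchangeability behind the optional stopping proof is then lost.

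### 1.2 A comparison principle for AdaPT

We measure dependence by the conditional odds

$$w_i=\frac{\mathbb P(b_i=0\mid m_i,p_{-i})}{\mathbb P(b_i=1\mid m_i,p_{-i})}\in[0,\infty],\tag{1}$$

where $p_{-i}$ lists all $p$-values except $p_i$. Suppose that $w_i\le1$ for every null. Let $V_t$ be the number of nulls counted by $R_t$, and let $S_k$ be the number of tails before the $k$th head in a sequence of fair coin flips. Our main result couples any run of AdaPT with the coin flips so that

$$V_t\le S_{1+A_t}\qquad\text{for all }t.$$

The same comparison gives

$$\mathbb E\,\varphi(\mathrm{FDP})\le\sum_{j\ge0}2^{-j-1}\varphi(\alpha j)\qquad\text{for every non-decreasing convex }\varphi .$$

The theorem of Lei and Fithian is the case of independent nulls and $\varphi(u)=u$. We go on to show that the assumption $w_i\le 1$ is the weakest possible, in a sense made precise in Section 3, and to quantify what happens when it fails.

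### 1.3 Related work

AdaPT builds on the mirror estimate of Barber and Candès (2015). Later interactive methods include STAR (Lei, Ramdas and Fithian, 2021), AdaPT-GMM (Chao and Fithian, 2021) and adaptive knockoffs (Ren and Candès, 2023). Their finite-sample guarantees assume independent null $p$-values or conditionally independent null signs.

The closest results under dependence concern procedures without interaction. Barber, Candès and Samworth (2020) introduced a leave-one-out argument that bounds the FDR of the knockoff filter through conditional odds such as (1). Li and Candès (2021) gave a bound of this kind for Selective SeqStep+ with a fixed ordering. Zhang (2026) showed that the mirror threshold can fail badly under positive dependence, and gave repairs that bound or average the conditional odds. We take the conditional odds and the leave-one-out idea from this literature. In those works, changing one bit does not change the order in which the bits are examined. In AdaPT it changes $A_0$, and so it can change every decision the analyst makes.

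For independent signs, Janson and Su (2016) bounded the false discoveries of a knockoff procedure by a negative binomial variable. Katsevich and Ramdas (2020) gave simultaneous FDP bounds, including bounds for an interactive path. That path is grown outward from the most promising hypothesis, without access to the counts. We recover their constant along the path AdaPT actually follows, and without independence.

Our comparison lemma extends the inequality of Harris (1960) and Kleitman (1966). Its proof borrows the generic change of basis used in algebraic shifting (Kalai, 2002), and was suggested by the link between decision trees and simplicial homology (Forman, 2000).

### 1.4 Outline

Section 2 states and proves the error bounds. Section 3 shows that the bounds and the assumption are optimal. Section 4 treats correlated Gaussian statistics, and Section 5 discusses consequences and limitations. The two longer proofs are in the appendix.

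## 2. AdaPT under dependence

### 2.1 Notation and assumptions

Fix $\alpha\in(0,1)$. Let $\mathcal H_0\subseteq[n]$ be the set of true nulls, and treat the covariates $x_i$ as fixed. Let $\mathcal F_{-1}$ be generated by $(m_i)_{i\in[n]}$ and by a random seed independent of the data.

The analyst chooses masked sets $[n]\supseteq\mathcal M_0\supsetneq\mathcal M_1\supsetneq\cdots$, with $\mathcal M_t$ measurable with respect to $\mathcal F_{t-1}$. Here

$$A_t=\sum_{i\in\mathcal M_t}b_i,\qquad R_t=|\mathcal M_t|-A_t,\qquad \mathcal F_t=\sigma\big(\mathcal F_{t-1},(b_i)_{i\notin\mathcal M_t},A_t\big).$$

She finishes at a stopping time $\tau$. The rejection set is $\mathcal R=\{i\in\mathcal M_\tau:b_i=0\}$ if $\widehat{\mathrm{FDP}}_\tau\le\alpha$, and is empty otherwise. We write $\mathrm{FDP}=|\mathcal R\cap\mathcal H_0|/(|\mathcal R|\vee1)$ and $\mathrm{FDR}=\mathbb E\,\mathrm{FDP}$. Let $V_t$ and $U_t$ count the zeros and ones among the masked null bits.

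This is the threshold-free form of AdaPT (Lei and Fithian, 2018, Section 6.1). A threshold $s_t<1/2$ corresponds to $\mathcal M_t=\{i:m_i\le s_t(x_i)\}$. Our upper bounds allow any $\tau$. Our lower bounds use the standard rule, which stops as soon as $\widehat{\mathrm{FDP}}_t\le\alpha$ or $\mathcal M_t$ is empty.

For $0<\Gamma<\infty$, consider the condition

$$\mathrm C(\Gamma):\qquad w_i\le\Gamma\ \text{ almost surely, for every } i\in\mathcal H_0 .$$

Condition $\mathrm C(1)$ says that each null $p$-value is mirror-conservative given all the others. It holds under the assumptions of Lei and Fithian. It also holds whenever the joint density of the nulls, given the non-nulls, is non-decreasing in each coordinate. Section 5.1 gives a further example.

Label the nulls $1,\dots,d$, and write $b=(b_1,\dots,b_d)$ and $|b|=\sum_{i\le d}b_i$. We call $|b|$ the weight of $b$. Let $\mathcal G=\sigma(\mathcal F_{-1},(b_i)_{i\notin\mathcal H_0})$, and let $\mu$ be the conditional probability mass function of $b$ given $\mathcal G$. Write $b^{i\to a}$ for $b$ with its $i$th entry set to $a$. Then $w_i=\mu(b^{i\to0})/\mu(b^{i\to1})$, so $\mathrm C(\Gamma)$ says that, almost surely,

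$$\mu(b^{i\to0})\le\Gamma\,\mu(b^{i\to1})\qquad\text{for all }b\in\{0,1\}^d\text{ and }i\le d.\tag{2}$$

A *decision tree* queries distinct coordinates of a string in $\{0,1\}^d$ one at a time. Each choice, including the choice to halt, is a function of the previous answers. A tree $T$ is *complete* if it always queries all $d$ coordinates. In that case $T(b)$ denotes the string of answers in the order received. An analyst amounts to one tree for each possible weight.

**Lemma 1.** *Given $\mathcal G$, there are decision trees $T_0,\dots,T_d$ with the following property. When $|b|=k$, the tree $T_k$ queries exactly the nulls outside $\mathcal M_\tau$, and it queries those unmasked at earlier steps first.*

*Proof.* When $|b|=k$,

$$A_t=k-\sum_{i\in\mathcal H_0\setminus\mathcal M_t}b_i+\sum_{i\in\mathcal M_t\setminus\mathcal H_0}b_i .$$

So everything the analyst sees can be computed from $\mathcal G$, $k$ and the unmasked null bits. Let $T_k$ simulate her using this formula, querying the nulls unmasked within a step in order of index. It halts when she stops, or when its answers become incompatible with weight $k$. ∎

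### 2.2 FDR and FDP control

The next lemma replaces the optional stopping argument. It is proved in Appendix A.1.

**Lemma 2.** *Let $b$ have a distribution $\mu$ satisfying (2), let $T_0,\dots,T_d$ be complete decision trees, and put $W=T_{|b|}(b)$. Then $W$ can be coupled with independent bits $\xi_1,\dots,\xi_d$, with $\mathbb P(\xi_j=1)=1/(1+\Gamma)$, so that $W_j\ge\xi_j$ for every $j$.*

If all the trees coincide, one can build the coupling one query at a time. That method fails when the tree depends on $|b|$, because given $|b|$ the next answer may be zero with certainty.

From now on, $S_k$ is the number of zeros before the $k$th one in an infinite sequence of independent bits, each equal to one with probability $1/(1+\Gamma)$. It has mean $k\Gamma$ and variance $k\Gamma(1+\Gamma)$. Put $r_k=\lceil k/\alpha\rceil$.

**Theorem 1.** *Assume $\mathrm C(\Gamma)$. For every analyst, the following statements hold both given $\mathcal F_{-1}$ and unconditionally.*

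*(a) The data can be coupled with $(S_k)_{k\ge1}$ so that $V_t\le S_{1+A_t}$ for all $t\le\tau$.*

*(b) For every integer $k\ge1$ and every non-decreasing convex $\varphi$ on $[0,\infty)$,*

$$\mathbb E\,\varphi\big(\mathrm{FDP}\cdot\mathbf 1\{|\mathcal R|\ge k/\alpha\}\big)\le\mathbb E\,\varphi(\alpha S_k/k).$$

*For $k=1$ the indicator can be dropped. In particular, $\mathrm{FDR}\le\Gamma\alpha$.*

*(c) For every $\gamma\in(0,1]$,*

$$\mathbb P(\mathrm{FDP}\ge\gamma)\le\mathbb P(S_k\ge\gamma r_k\text{ for some }k\ge1).$$

*Proof.* Draw a uniformly random ordering of the nulls, independent of everything else. Complete each tree of Lemma 1 by querying the remaining coordinates in this order, and let $W=T_{|b|}(b)$. Lemma 2 applies given $\mathcal G$ and the ordering. Hence we may take $W\ge\xi$, with $\xi$ independent of $\mathcal G$.

Extend $\xi$ to the left by further independent bits, and define $S_k$ by reading it from right to left. Read $W$ from right to left as well. Let $Z_k$ be its number of zeros before the $k$th one, or its total number of zeros if it has fewer than $k$ ones. These zeros lie in a suffix of $W$ containing at most $k-1$ ones. The same suffix of $\xi$ has at most $k-1$ ones and at least $Z_k$ zeros. Therefore $Z_k\le S_k$.

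(a) The nulls masked at step $t$ form a suffix of $W$ with $V_t$ zeros and $U_t\le A_t$ ones. Thus $V_t\le Z_{1+U_t}\le S_{1+A_t}$.

(b) Write $V=V_\tau$ and $U=U_\tau$. Given $\mathcal G$ and $b$, the last $V+U$ nulls are queried in uniformly random order. For each of the $V$ zeros among them, the number of ones to its right is uniform on $\{0,\dots,U\}$. That zero contributes to $Z_k$ when this number is less than $k$. Hence

$$\mathbb E[Z_k\mid\mathcal G,b]\ge V\,\frac{\min\{k,1+U\}}{1+U}=\frac{kV}{\max\{k,1+U\}}.$$

If $|\mathcal R|\ge k/\alpha$, the stopping condition gives $|\mathcal R|\ge\max\{k,1+U\}/\alpha$. It follows that

$$\mathrm{FDP}\cdot\mathbf 1\{|\mathcal R|\ge k/\alpha\}\le\mathbb E[\alpha Z_k/k\mid\mathcal G,b].$$

Now apply Jensen's inequality and $Z_k\le S_k$. A non-empty rejection set has at least $1/\alpha$ elements, so the indicator is redundant for $k=1$.

(c) If $\mathrm{FDP}\ge\gamma$, put $k=1+A_\tau$. Then $|\mathcal R|\ge r_k$, and (a) gives $S_k\ge V_\tau\ge\gamma r_k$. ∎

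Part (b) shows that a long list of discoveries is unlikely to have an FDP much above $\Gamma\alpha$. For example,

$$\mathbb E\big[(\mathrm{FDP}-\Gamma\alpha)_+^2\,\mathbf 1\{|\mathcal R|\ge k/\alpha\}\big]\le\frac{\alpha^2\Gamma(1+\Gamma)}{k}.$$

Part (a) gives a confidence band along the whole path.

**Corollary 1.** *Assume $\mathrm C(\Gamma)$. Let $\delta\in(0,1)$ and $\lambda=1+(1-\delta)/\Gamma$. With probability at least $1-\delta$,*

$$V_t\le\frac{\log(1/\delta)}{\log\lambda}\,(1+A_t)\qquad\text{for all }t\le\tau .$$

*Proof.* We use the exponential martingale argument of Katsevich and Ramdas (2020). Along the independent bits, $\lambda^{\#\text{zeros}}\delta^{\#\text{ones}}$ is a non-negative martingale of mean one. Just before the $k$th one it equals $\lambda^{S_k}\delta^{k-1}$. By Ville's inequality it stays below $1/\delta$ with probability at least $1-\delta$. On that event $S_k\le k\log(1/\delta)/\log\lambda$ for all $k$, and Theorem 1(a) applies. ∎

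### 2.3 Arbitrary joint distributions

In many models the odds $w_i$ are unbounded. The next theorem extends the leave-one-out bound of Barber, Candès and Samworth (2020) to every analyst. It places no restriction on the joint distribution.

**Theorem 2.** *For each null $i$, let $h_i\ge0$ be a function of the data, and let $v_i\ge0$ be a finite function of $(m_i,p_{-i})$, such that*

$$\mathbb E[h_i(1-b_i)\mid m_i,p_{-i}]\le v_i\,\mathbb P(b_i=1\mid m_i,p_{-i}).\tag{3}$$

*Then, for every analyst,*

$$\mathbb E\left[\frac{\sum_{i\in\mathcal R\cap\mathcal H_0}h_i}{|\mathcal R|\vee1}\right]\le\alpha\,\mathbb E\Big[\max_{i\in\mathcal H_0}b_iv_i\Big].$$

*Proof.* Let $\psi_i$ be the value that $\mathbf 1\{i\in\mathcal M_\tau\}/(1+U_\tau)$ takes when the procedure is run on $b^{i\to0}$. It is a function of $(m_i,p_{-i})$ and the seed. By the stopping condition and (3), the left side is at most

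$$\alpha\sum_{i\in\mathcal H_0}\mathbb E[h_i(1-b_i)\psi_i]\le\alpha\,\mathbb E\sum_{i\in\mathcal H_0}v_ib_i\psi_i .$$

It suffices to show that $\sum_{i\in\mathcal H_0} b_i\psi_i\le1$. This is clear if $|b|=0$. Otherwise write $|b|=k+1$ and run $T_k$, the tree for the weight *one lower*, on $b$. Let $\mathcal C$ be the set of coordinates it leaves unqueried.

Suppose that $b_i\psi_i>0$. Then $b^{i\to0}$ has weight $k$, and $T_k$ does not query $i$ on that input. So $T_k$ behaves identically on $b^{i\to0}$ and on $b$. Consequently $i\in\mathcal C$ and $\psi_i=1/\sum_{j\in\mathcal C}b_j$. There are at most $\sum_{j\in\mathcal C}b_j$ such indices $i$, which proves the claim. ∎

Taking $h_i=\mathbf 1\{w_i\le\Gamma\}$ and $v_i=\Gamma$ gives

$$\mathrm{FDR}\le\Gamma\alpha+\mathbb P(w_i>\Gamma\text{ for some }i\in\mathcal R\cap\mathcal H_0).$$

If the odds are finite, taking $h_i=1$ and $v_i=w_i$ gives $\mathrm{FDR}\le\alpha\,\mathbb E\max_{i\in\mathcal H_0}b_iw_i$. These are interactive counterparts of the two kinds of bound studied by Zhang (2026).

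## 3. Optimality

Both results in this section use the following device. Given $N$ hypotheses, append $2K$ auxiliary non-nulls, where $K\ge(N+1)/\{\alpha(1-\alpha)\}$. Half of them have $p$-value $1/4$ and half have $p$-value $3/4$. While they are all masked, $\widehat{\mathrm{FDP}}_t\ge(1+K)/(N+K)>\alpha$, so the standard rule does not stop.

Suppose that the other masked hypotheses are all null. The analyst then knows $V_t=R_t-K$ and $U_t=A_t-K$. She can *cash out* by unmasking all the auxiliary hypotheses except $(r_{1+U_t}-V_t)_+$ of those with $p$-value $1/4$. The procedure then stops with

$$|\mathcal R|=\max\{V_t,r_{1+U_t}\},\qquad\mathrm{FDP}=\min\{1,V_t/r_{1+U_t}\}.\tag{4}$$

### 3.1 Sharpness of the bounds

**Proposition 1.** *Fix $\alpha$ and $\Gamma$, and take suprema over $n$, over distributions satisfying $\mathrm C(\Gamma)$, and over analysts. The supremum of the FDR is $\min\{1,\Gamma\alpha\}$. For every $\gamma\in(0,1]$, the supremum of $\mathbb P(\mathrm{FDP}\ge\gamma)$ equals the bound in Theorem 1(c). If $k/\alpha$ is an integer, the FDP can converge in distribution to $\min\{1,\alpha S_k/k\}$ while $|\mathcal R|\ge k/\alpha$.*

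*Proof.* Take $N$ independent nulls with $w_i=\Gamma$, whose bits are the first $N$ terms of the sequence defining $(S_k)$. Append the auxiliary hypotheses, and unmask the nulls in the order $N,N-1,\dots$.

First, cash out as soon as $U_t\le k-1$. With probability tending to one as $N\to\infty$, this happens with $U_t=k-1$ and $V_t=S_k$. By (4), $\mathrm{FDP}\to\min\{1,S_k/r_k\}$, which proves the last claim. Letting $k\to\infty$ proves the first.

Second, cash out as soon as $V_t\ge\gamma r_{1+U_t}$. This gives $\mathrm{FDP}\ge\gamma$ whenever some $k$ satisfies $S_k\ge\gamma r_k$ and $S_k+k\le N$. Let $N\to\infty$. ∎

Thus, under $\mathrm C(1)$, independent uniform nulls are least favorable for the mean of the FDP and for each of its tail probabilities.

### 3.2 Necessity of the assumption

With fewer than $1/\alpha$ hypotheses AdaPT never rejects, whatever their distribution. A converse must therefore allow the problem to grow. An *enlargement* appends finitely many uniform nulls and finitely many non-nulls, whose $p$-values are independent of each other and of the original ones.

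**Theorem 3.** *Fix any $\alpha\in(0,1)$ and any joint distribution of $p$-values. Condition $\mathrm C(1)$ holds if and only if AdaPT has $\mathrm{FDR}\le\alpha$ for every analyst in every enlargement.*

*Proof.* Enlargements preserve $\mathrm C(1)$, so one direction follows from Theorem 1.

Suppose that $\mathrm C(1)$ fails at the null $i$. Put $\theta=\mathbb P(b_i=1\mid m_i,p_{-i})$ and $\delta=\mathbb E(1-2\theta)_+>0$. Fix $k\ge2$. Append $N$ uniform nulls, whose bits begin the sequence defining $(S_j)$ with $\Gamma=1$. Then append auxiliary hypotheses for these $n+N$ hypotheses.

The analyst unmasks every original $p$-value except $p_i$ and computes $\theta$. If $\theta\ge1/2$ she unmasks $p_i$ too. She then unmasks the new nulls in reverse order until $U_t\le k-1$, and cashes out. With probability tending to one as $N\to\infty$, she does so with $U_t=k-1$ and with $V_t$ equal to

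$$V^*=\begin{cases}S_k,&\theta\ge1/2,\\ 1-b_i+S_{k-b_i},&\theta<1/2.\end{cases}$$

Since $(S_j)$ is independent of the original data, $\mathbb EV^*=k+\delta$. Also $V^*\le1+S_k$. By (4),

$$\lim_{N\to\infty}\mathrm{FDR}=\frac{\mathbb E\min\{V^*,r_k\}}{r_k}\ge\frac{k+\delta-\mathbb E(1+S_k-r_k)_+}{r_k}.$$

The variable $S_k$ is a sum of $k$ independent geometric variables of mean one, and $r_k\ge k/\alpha$ with $\alpha<1$. A Chernoff bound therefore gives $\mathbb E(1+S_k-r_k)_+<\delta/2$ for all large $k$.

There are also arbitrarily large $k$ with $\alpha r_k<k+\delta/2$. For rational $\alpha$, take $k/\alpha$ to be an integer. For irrational $\alpha$, use the equidistribution of $k/\alpha$ modulo one. For a $k$ with both properties, the limit above exceeds $\alpha$. ∎

## 4. Correlated Gaussian statistics

Let $z$ be a Gaussian vector with unit variances and non-singular covariance $\Sigma$. Hypothesis $i$ is null if $\mathbb Ez_i=0$, and the other means are arbitrary. The multiple correlation of $z_i$ with the other coordinates is $\rho_i=\{1-1/(\Sigma^{-1})_{ii}\}^{1/2}$. We treat two cases together:

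- one-sided $p$-values $p_i=1-\Phi(z_i)$, for which we put $g(c)=e^{2c}$;
- two-sided $p$-values $p_i=2\{1-\Phi(|z_i|)\}$, for which we put $g(c)=\cosh c$.

Let $\mathrm{FDR}_\ell=\mathbb E[\mathrm{FDP}\cdot\mathbf 1\{|\mathcal R|\ge\ell\}]$. This is the FDR when discoveries are reported only if there are at least $\ell$ of them. The ordinary FDR is $\mathrm{FDR}_1$.

**Theorem 4.** *Let $B(n,\rho,\ell)$ be the supremum of $\mathrm{FDR}_\ell$ over all analysts and all such models with $\rho_i\le\rho<1$ for every null $i$.*

*(a) For $1\le\ell\le n$ and $\varepsilon\in(0,1)$,*

$$B(n,\rho,\ell)\le\alpha\,g\!\left(\frac{\rho}{1-\rho}\log\frac{2n}{\ell\varepsilon}\right)+\varepsilon .$$

*(b) If $1\le\ell_n=o(n)$ and $\rho^{(n)}\log(n/\ell_n)\to c\in[0,\infty]$, then*

$$B(n,\rho^{(n)},\ell_n)\to\min\{1,\alpha g(c)\}.$$

The proof is in Appendix A.2. Taking $\ell=1$, AdaPT is asymptotically valid over this whole class exactly when $\rho\log n\to0$. If the analyst commits to making at least a fixed fraction of $n$ discoveries, part (a) shows that $\rho\to0$ is enough.

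## 5. Discussion

The validity of AdaPT is governed by the conditional odds of its hidden bits, and independence is only one way of controlling them. Under $\mathrm C(\Gamma)$ with $\Gamma\ge1$, running the procedure at level $\alpha/\Gamma$ controls the FDR at $\alpha$, and no larger level does so in general.

### 5.1 A second look at the data

Suppose that an analyst turns to AdaPT only because the Benjamini–Hochberg procedure made no discoveries. This event is increasing in the $p$-values. Multiplying $\mu$ by the indicator of an increasing event preserves (2). So if $\mathrm C(1)$ held originally, all of Theorem 1 holds *conditionally on the failure of the first analysis*.

Such conditional laws need not be mixtures of independent mirror-conservative ones. Take two independent uniform nulls and condition on $\max\{p_1,p_2\}\ge1/2$. Their bits are then uniform on $\{01,10,11\}$. A mixture of independent mirror-conservative pairs that never produces $00$ must produce $11$ with probability at least $1/2$.

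### 5.2 Scope and limitations

Theorems 1 and 2 use only the split of each observation into a visible part and one hidden bit. They therefore apply to adaptive knockoffs, with magnitudes and signs in these roles. We have not treated schemes that hide more than one bit per hypothesis.

If the nulls are exactly uniform, $\mathrm C(1)$ forces $w_i=1$, so their bits are independent fair coins given $\mathcal G$. Theorem 3 shows that this restriction belongs to the procedure itself. Other dependence among uniform nulls is covered by Theorem 1 with $\Gamma>1$ and by Theorems 2 and 4.

Our lower bounds use an analyst who knows the model and exploits it. A particular fitting algorithm may tolerate more dependence.

## Appendix A. Technical proofs

### A.1 Proof of Lemma 2

We first show that one generic matrix accounts for all decision trees at once. We then prove a correlation inequality that survives the corresponding change of basis.

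For a $d\times d$ matrix $X$ and strings $b,c$ of equal weight, let $X[b,c]$ be the minor with rows $\{i:b_i=1\}$ and columns $\{j:c_j=1\}$. Empty determinants equal one. Note that $|T(b)|=|b|$ for every complete tree $T$.

**Lemma 3.** *Let $T$ be a complete decision tree, and let $\mathcal S$ be a set of strings of equal weight. Then*

$$P_{T,\mathcal S}(X)=\det\big(X[b,T(b')]\big)_{b,b'\in\mathcal S}$$

*is a non-zero polynomial in the entries of $X$.*

*Proof.* We use induction on $d$. The case $d=0$ is trivial. Let $j$ be the first coordinate that $T$ queries. For $a\in\{0,1\}$, let $T^a$ be the subtree used after answer $a$. Let $\mathcal S^a$ consist of the strings of $\mathcal S$ with $b_j=a$, with coordinate $j$ deleted.

Set $X_{j1}=1$, and set the other entries of row $j$ and column $1$ to zero. Let $X'$ be the matrix obtained by deleting that row and column. If $b_j\ne c_1$, the minor $X[b,c]$ has a zero row or column and vanishes. If $b_j=c_1$, it equals $\pm X'[b_{-j},c_{-1}]$, with a sign depending only on $b$.

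The first entry of $T(b')$ is $b'_j$. So the matrix defining $P_{T,\mathcal S}$ is block diagonal, with one block for each value of coordinate $j$, and

$$P_{T,\mathcal S}(X)=\pm P_{T^0,\mathcal S^0}(X')\,P_{T^1,\mathcal S^1}(X').$$

Both factors are non-zero polynomials by induction, and hence so is their product. ∎

Let $\Lambda$ be the real exterior algebra on generators $e_1,\dots,e_d$, so that $e_ie_j=-e_je_i$. The ordered products $e_b=\prod_{i:b_i=1}e_i$ form a basis, and $e_b$ has degree $|b|$. Homogeneous elements commute up to sign, so graded one-sided ideals are two-sided. For a graded vector space $M=\bigoplus_kM_k$, put $H_M(q)=\sum_kq^k\dim M_k$.

**Lemma 4.** *For graded ideals $I,J\subseteq\Lambda$ and $q>0$,*

$$H_{\Lambda/I}(q)\,H_{\Lambda/J}(q)\le(1+q)^d\,H_{\Lambda/(I+J)}(q).$$

When both ideals are spanned by monomials in the same generators, this is the Harris–Kleitman inequality; Björner (2011) gives a coefficientwise version of that case. We need ideals that are monomial in different generators.

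*Proof.* Let $E$ be the exterior algebra on $e_1,\dots,e_d,e_1',\dots,e_d'$. Multiplication identifies $E$ with $\Lambda\otimes\Lambda$ as a graded vector space. The subspace $I\otimes\Lambda+\Lambda\otimes J$ is an ideal of $E$. The quotient $Q$ by this ideal satisfies $H_Q=H_{\Lambda/I}H_{\Lambda/J}$.

Consider the homomorphism $E\to\Lambda$ that sends both $e_i$ and $e_i'$ to $e_i$. It is surjective, and its kernel is generated by the elements $u_i=e_i-e_i'$. It maps $I\otimes\Lambda+\Lambda\otimes J$ onto $I+J$. Hence

$$Q\Big/\sum_iu_iQ\;\cong\;\Lambda/(I+J).$$

Choose a graded vector space complement $M$ of $\sum_iu_iQ$ in $Q$. Then $H_M=H_{\Lambda/(I+J)}$ and $Q=M+\sum_iu_iQ$. Substitute the last identity into itself repeatedly. The $u_i$ anticommute and square to zero, so every product of $d+1$ of them vanishes. We obtain

$$Q=\sum_{b\in\{0,1\}^d}u_bM,\qquad u_b=\prod_{i:b_i=1}u_i .$$

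Comparing dimensions in each degree gives $H_Q(q)\le(1+q)^dH_M(q)$. ∎

*Proof of Lemma 2.* Put $q=1/\Gamma$, and write $F(q)=\sum_{b\in F}q^{|b|}$ for $F\subseteq\{0,1\}^d$. By Strassen's (1965) theorem, a coupling with $W\ge\xi$ exists if $\mathbb P(W\in D)\le\mathbb P(\xi\in D)$ for every decreasing set $D\subseteq\{0,1\}^d$. Here $\mathbb P(\xi\in D)=D(q)/(1+q)^d$.

By (2), the function $\mu(b)q^{-|b|}$ is non-negative and non-decreasing. It is therefore a combination $\sum_Fa_F\mathbf 1_F$ of indicators of increasing sets, with $a_F\ge0$ and $\sum_Fa_FF(q)=1$. So it suffices to prove, for increasing $F$ and decreasing $D$, that

$$\sum_{k=0}^d|\mathcal S_k|\,q^k\le\frac{F(q)D(q)}{(1+q)^d},\qquad\text{where }\ \mathcal S_k=\{b\in F:|b|=k,\ T_k(b)\in D\}.\tag{5}$$

By Lemma 3, there is an invertible real matrix $X$ with $P_{T_k,\mathcal S_k}(X)\ne0$ for every $k$. Put $f_i=\sum_jX_{ij}e_j$. These elements generate $\Lambda$, and their ordered products

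$$f_b=\sum_{|c|=|b|}X[b,c]\,e_c$$

form a basis. Define

$$I=\operatorname{span}\{f_b:b\in F\},\qquad J=\operatorname{span}\{e_c:c\notin D\}.$$

Both are graded ideals, because $F$ and the complement of $D$ are increasing. Moreover, $H_{\Lambda/I}(q)=(1+q)^d-F(q)$ and $H_{\Lambda/J}(q)=D(q)$.

The quotient $\Lambda/J$ has basis $\{e_c:c\in D\}$. Consider the images of the $f_b$ with $b\in\mathcal S_k$, and take their coordinates at $e_{T_k(b')}$ for $b'\in\mathcal S_k$. These coordinates form a square matrix with determinant $P_{T_k,\mathcal S_k}(X)\ne0$, so the images are linearly independent. Thus the degree $k$ part of $(I+J)/J$ has dimension at least $|\mathcal S_k|$. By Lemma 4,

$$\sum_k|\mathcal S_k|q^k\le H_{\Lambda/J}(q)-H_{\Lambda/(I+J)}(q)\le D(q)-\frac{\{(1+q)^d-F(q)\}D(q)}{(1+q)^d}=\frac{F(q)D(q)}{(1+q)^d}.$$

This is (5). ∎

### A.2 Proof of Theorem 4

**The conditional odds.** Fix a null $i$. Given $z_{-i}$, we have $z_i\sim N(\eta,\sigma^2)$, where $\sigma^2=1-\rho_i^2$ and $\eta=\mathbb E[z_i\mid z_{-i}]\sim N(0,\rho_i^2)$. Let $w_i'$ be the odds of $b_i=0$ given $(m_i,z_{-i})$. Let $a\ge0$ be the value of the statistic that has $p$-value $m_i$.

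In the one-sided case the two candidates for $z_i$ are $\pm a$, so

$$w_i'=\exp(2a\eta/\sigma^2).\tag{6}$$

In the two-sided case, the conditional density of $p_i$ at the point corresponding to $|z_i|=u$ is proportional to $\exp\{-\rho_i^2u^2/(2\sigma^2)\}\cosh(u\eta/\sigma^2)$. Let $a_*\in[0,a]$ be the value of $|z_i|$ that has $p$-value $1-m_i$. Then

$$w_i'=\exp\Big\{-\frac{\rho_i^2(a^2-a_*^2)}{2\sigma^2}\Big\}\frac{\cosh(a\eta/\sigma^2)}{\cosh(a_*\eta/\sigma^2)}.\tag{7}$$

In both cases, $w_i'\le g(|z_i\eta|/\sigma^2)$ on the event $\{b_i=0\}$.

**Proof of (a).** Put $L=\log\{2n/(\ell\varepsilon)\}$ and $\Gamma=g(\rho L/(1-\rho))$. If $\rho_i=0$ then $w_i'=1\le\Gamma$. Otherwise $y=\eta/\rho_i$ is standard normal and has correlation $\rho_i$ with $z_i$. We have

$$|z_iy|\le\tfrac14\max\{(z_i+y)^2,(z_i-y)^2\},$$

and both $z_i\pm y$ have variance at most $2(1+\rho_i)$. Hence $\mathbb P\{|z_iy|>(1+\rho_i)L\}\le2e^{-L}$. Outside this event, $|z_i\eta|/\sigma^2\le\rho L/(1-\rho)$. Therefore

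$$\mathbb P(b_i=0,\ w_i'>\Gamma)\le\ell\varepsilon/n.$$

The choices $h_i=\mathbf 1\{w_i'\le\Gamma\}$ and $v_i=\Gamma$ satisfy (3), as one sees by conditioning first on $(m_i,z_{-i})$. Theorem 2 now gives

$$\mathrm{FDR}_\ell\le\Gamma\alpha+\frac1\ell\sum_{i\in\mathcal H_0}\mathbb P(b_i=0,\ w_i'>\Gamma)\le\Gamma\alpha+\varepsilon .$$

**Proof of (b).** The upper bound is trivial if $c=\infty$. If $c<\infty$, it follows from (a) by letting $n\to\infty$ and then $\varepsilon\to0$.

For the lower bound we may assume $c<\infty$, since $B$ is non-decreasing in $\rho$. Write $\rho=\rho^{(n)}$, $\ell=\ell_n$ and $L=\log(n/\ell)$. Then $L\to\infty$ and $\rho\to0$. Fix $s\in(0,1)$ and $\delta>0$, and set

$$u=\sqrt{sL},\qquad w=g(sc),\qquad N=\lceil\ell L\rceil,\qquad K=\Big\lceil N\,\frac{(1/\alpha-w)_++\delta}{1+w}\Big\rceil .$$

Both $N$ and $K$ are $o(n)$, and $N/\ell\to\infty$.

Take $K$ independent non-nulls of mean $n$. With probability tending to one, all their bits are zero. Independently of them, arrange the nulls in independent pairs $(z_j,y_j)$ with correlation $\rho$, leaving at most one independent null over.

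At step 0 everything is masked. At step 1 the analyst unmasks the $y_j$ and the leftover null. By the law of large numbers, $\widehat{\mathrm{FDP}}_0$ and $\widehat{\mathrm{FDP}}_1$ tend to one in probability, so the procedure continues.

Let $a_j$ be the quantity $a$ above for the statistic $z_j$. Call a pair *eligible* if both $a_j$ and $y_j$ lie in $[u,u+1]$, with $|y_j|$ in place of $y_j$ in the two-sided case. The analyst can see which pairs are eligible. Each pair is eligible with probability at least

$$\mathbb P(z_j,y_j\in[u,u+1])=e^{-sL+o(L)}.$$

The number of eligible pairs is thus binomial with mean at least $\ell e^{(1-s)L+o(L)}$. It exceeds $N$ with probability tending to one. At step 2 the analyst keeps masked only the non-nulls and the $z_j$ from the first $N$ eligible pairs.

Given all the visible parts and all the $y_j$, these $N$ null bits are independent. Their odds are given by (6) or (7) with $\eta=\rho y_j$. Uniformly over eligible pairs,

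$$a_j|\eta|/\sigma^2\to sc,\qquad\rho^2a_j^2\to0,\qquad\eta\to0 .$$

In the one-sided case $\eta\ge0$, and in the two-sided case $a_*\le\Phi^{-1}(3/4)$. So the odds converge uniformly to $w$. Hence $V_2/N\to w/(1+w)$ and $U_2/N\to1/(1+w)$ in probability, which gives

$$\widehat{\mathrm{FDP}}_2\to\frac1{\max\{w,1/\alpha\}+\delta}<\alpha,\qquad\frac{V_2}{R_2}\to\frac{w}{\max\{w,1/\alpha\}+\delta}.$$

With probability tending to one, the procedure stops at step 2 with at least $\ell$ rejections. By bounded convergence,

$$\liminf_{n\to\infty}B(n,\rho^{(n)},\ell_n)\ge\frac{w}{\max\{w,1/\alpha\}+\delta}.$$

As $\delta\downarrow0$ and $s\uparrow1$, the right side tends to $\min\{1,\alpha g(c)\}$. ∎
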